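\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\spc}{\operatorname{Spin}^c}
\newcommand{\hfk}{\widehat{\mathit{HFK}}}
\newcommand{\hfred}{\mathit{HF}^+_{\mathrm{red}}}
\newcommand{\mirror}[1]{\overline{#1}}
\newcommand{\Wh}{\operatorname{Wh}}

\title{Characterizing slopes for $5_2$ and other nearly fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek showed that every slope other than a positive integer is characterizing for $5_2$. We remove the orientation hypothesis from their theorem: at these slopes the fundamental group of the surgery determines $5_2$, with exactly three exceptions. We also prove that all non-integer slopes are characterizing for each of the infinitely many nearly fibered knots of genus one, and we list all surgeries on knots in $S^3$ that yield a negative integer surgery on $5_2$. The integer slopes $r\geq 2$ for $5_2$ remain open.
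\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $Y\cong Y'$ when two oriented 3-manifolds are related by an orientation-preserving homeomorphism. A slope $r\in\Q$ is \emph{characterizing} for a knot $J\subset S^3$ if $S^3_r(K)\cong S^3_r(J)$ forces $K=J$. The unknot \cite{kmos}, the trefoils and the figure eight knot $4_1$ \cite{os-trefoil} have no non-characterizing slopes. For the next twist knot, Baldwin and Sivek proved the following.

\begin{theorem}[{\cite[Theorem~1.1]{bs}}]\label{thm:bs}
Every $r\in\Q\setminus\Z_{>0}$ is characterizing for $5_2$.
\end{theorem}

They observed that this fails at $r=\frac12$ if orientations are ignored \cite[Remark~1.3]{bs}. Our first result drops the orientation hypothesis and finds all of the exceptions.

\begin{theorem}\label{thm:unoriented}
Let $r\in\Q\setminus\Z_{>0}$. The groups $\pi_1(S^3_r(K))$ and $\pi_1(S^3_r(5_2))$ are isomorphic if and only if either $K=5_2$ or $(r,K)$ is one of
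\[ (0,\mirror{5_2}),\qquad (\tfrac12,6_1),\qquad (-5,4_1). \]
\end{theorem}

Our second result replaces $5_2$ by an infinite family. In this paper a knot $J$ is called \emph{nearly fibered} if it has genus one and $\dim_\Q\hfk(J,1;\Q)=2$. By \cite[Theorem~1.2]{bs-nonfibered}, the nearly fibered knots are
\[ 5_2,\quad 15n_{43522},\quad \Wh^{\pm}(T_{2,3},2),\quad P(-3,3,2n+1)\ \ (n\in\Z) \]
and their mirrors. The pretzel knots here include $6_1$ and $9_{46}$.

\begin{theorem}\label{thm:family}
Let $J$ be nearly fibered and let $r=p/q$ be a non-integer slope in lowest terms. Then $r$ is characterizing for $J$. If $|p|\geq2$, then $J$ is moreover the only knot whose $r$-surgery has fundamental group $\pi_1(S^3_r(J))$.
\end{theorem}

The first assertion was known only for $5_2$ and its mirror. The closest earlier result for the other knots is due to McCoy \cite{mccoy}: a knot with thin knot Floer homology, such as $P(-3,3,2n+1)$, has at most finitely many non-integer slopes which are not characterizing. The slope $0$ is characterizing for every nearly fibered knot \cite{bs-zero}, and also for Whitehead doubles \cite{merz-santoro}.

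Nonzero integers cannot be added to Theorem~\ref{thm:family}, since Baker and Motegi \cite{baker-motegi} showed that none of them is characterizing for $P(-3,3,5)$. Combining these facts settles that knot completely.

\begin{corollary}
The set of characterizing slopes for $P(-3,3,5)$ is exactly $(\Q\setminus\Z)\cup\{0\}$.
\end{corollary}

Sorya \cite{sorya} determined this set for certain composite knots. We know of no earlier determination for a hyperbolic knot other than $4_1$.

At negative integer slopes we can also let the slope of the second knot vary. The case $p=1$ of the next theorem is the surgery characterization of $\Sigma(2,3,11)$ in \cite[Theorem~1.4]{bs}.

\begin{theorem}\label{thm:realization}
Let $p$ be a positive integer. Then $S^3_r(K)\cong S^3_{-p}(5_2)$ if and only if one of the following holds:
\begin{enumerate}
\item $(K,r)=(5_2,-p)$;
\item $p=1$ and $(K,r)=(T_{-2,3},-\frac12)$;
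\item $p=5$ and $(K,r)=(4_1,5)$.
\end{enumerate}
\end{theorem}

These manifolds are hyperbolic for $p\geq5$ \cite{brittenham-wu}. Thus the Meyerhoff manifold $S^3_5(4_1)$ has exactly two descriptions as surgery on a knot in $S^3$, and the manifolds with $p\geq6$ have exactly one. See \cite{kegel-schmalian} for other manifolds with a unique description.

The natural goal is a complete list of the characterizing slopes for $5_2$, and we do not reach it. The slope $1$ is not characterizing \cite[Proposition~1.2]{bs}, and we cannot decide any integer $r\geq2$. At positive integers we prove only the following restrictions.

\begin{theorem}\label{thm:integers}
Let $J\neq\mirror{5_2}$ be nearly fibered and let $r$ be a positive integer.
\begin{enumerate}
\item If $S^3_r(K)\cong S^3_r(J)$ and $K\neq J$, then $K$ is fibered of genus $kr+1$ for some $k\geq1$.
\item If $S^3_r(K)\cong -S^3_r(J)$, then $r\in\{1,2,5\}$.
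\end{enumerate}
\end{theorem}

For $J=5_2$, the first part eliminates the case left open in \cite[Theorem~1.7]{bs} in which $r$ divides $2g(K)-2$ but not $g(K)-1$.

The proofs start from the fact that the reduced Floer homology of $p/q$-surgery on a nearly fibered knot occupies $q$ consecutive $\spc$ structures, and lies in a single degree unless the knot is $\mirror{5_2}$. For orientation-preserving homeomorphisms, this forces the other knot to have genus one. The argument is a short and more general form of the grading comparison in \cite[\S6]{bs}.

An orientation-reversing homeomorphism acts on $\spc$ structures through a square root of $-1$, and such a map rarely preserves consecutiveness. Similar ideas appear in work on cosmetic surgery \cite{ni-wu,hanselman}. For $5_2$, this and the correction terms reduce the problem to the slopes $-5$ and $1/m$. Floer homology cannot rule out the latter, so we use the Ohtsuki series through third order, in the spirit of Ito's obstructions \cite{ito}.

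\subsection{Notation}
Floer homology has coefficients in $\Q$. The mirror of $K$ is $\mirror K$, so that $S^3_r(\mirror K)\cong-S^3_{-r}(K)$. Chiralities follow \cite{bs}; in particular $5_2$ is a negative knot. From now on $p$ and $q$ are coprime positive integers.

\subsection{Organization}
Section~\ref{sec:surgery} collects the Floer-theoretic input. Orientation-preserving and orientation-reversing homeomorphisms are treated in \S\ref{sec:preserving} and \S\ref{sec:reversing}, and the slopes $1/m$ in \S\ref{sec:quantum}. We construct the exceptions and finish Theorems~\ref{thm:unoriented} and \ref{thm:family} in \S\ref{sec:exceptions}, and prove Theorem~\ref{thm:realization} in \S\ref{sec:realization}.

\section{Heegaard Floer homology of rational surgeries}\label{sec:surgery}

\subsection{The surgery formula}
Label the $\spc$ structures on $S^3_{p/q}(K)$ by $\Z/p\Z$ as in \cite{os-rational}, and let $d_{p/q}(i)$ be the correction terms of $p/q$-surgery on the unknot $U$. By \cite[Proposition~4.8]{os-absolute}, for $0\leq i<p$ we have
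\begin{align}
d_p(i)&=\frac{p-1}{4}-\frac{i(p-i)}{p},\label{eq:dp}\\
d_{p/q}(i)&=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d_{q/p'}(i')\qquad(p>q\geq2),\label{eq:recursion}
\end{align}
where $p'$ and $i'$ are the remainders of $p$ and $i$ modulo $q$. In particular $d_p(i)\geq-\frac14$, and
\begin{equation}\label{eq:special}
\sum_i d_p(i)=\frac{(p-1)(p-2)}{12},\qquad d_{p/(p-1)}(p-1)=-\frac{p-1}{4}\quad(p\geq2).
\end{equation}

We grade $\hfred(Y,\mathfrak s)$ relative to $d(Y,\mathfrak s)$, and call this normalized grading the \emph{degree}. The \emph{support} of $Y$ is the set of $\mathfrak s$ with $\hfred(Y,\mathfrak s)\neq0$. An \emph{interval} in $\Z/p\Z$ is a set of consecutive residues.

Let $K$ have genus $g$, and let $A^+_s$ and $V_s=V_s(K)$ be the usual complexes and integers from the mapping cone formula \cite[\S2.1]{bs}. They satisfy $V_s-V_{s+1}\in\{0,1\}$, and $V_s=0$ for $s\geq g$. Let $R_s=R_s(K)$ be the quotient of $H_*(A^+_s)$ by its tower, graded relative to the bottom of that tower. Then $R_s\cong R_{-s}$, and $R_s=0$ for $|s|\geq g$. For $g\geq1$, \cite[Lemma~2.8]{bs} gives
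\begin{equation}\label{eq:top}
\dim R_{g-1}=\dim\hfk(K,g)-V_{g-1}.
\end{equation}
If $V_{g-1}=0$, it also identifies the degree $\mu$ part of $R_{g-1}$ with $\hfk_{\mu+2}(K,g)$, so that $R_{\pm(g-1)}\neq0$.

We use the mapping cone formula in the following form, which comes from Ni--Wu \cite{ni-wu} and Ni--Zhang \cite{ni-zhang} and is written out in \cite[\S3.1]{gainullin}. For $n\in\Z$, put
\[ s(n)=\lfloor n/q\rfloor,\qquad v(n)=V_{|s(n)|}. \]

\begin{theorem}\label{thm:formula}
Fix $i\in\Z/p\Z$, and let $n$ range over the integers congruent to $i$ modulo $p$.
\begin{enumerate}
\item $d(S^3_{p/q}(K),i)=d_{p/q}(i)-2\max_n v(n)$.
\item As graded vector spaces,
\[ \hfred(S^3_{p/q}(K),i)\cong E_i\oplus\bigoplus_n R_{s(n)}[e(n)]. \]
Here $[e(n)]$ raises degrees by an even integer $e(n)$, and $E_i$ lies in even degrees and has dimension $\sum_n v(n)-\max_n v(n)$.
\item If $V_0=0$ and $n\geq0$, then $e(n)=2\sum_{j\geq1}\max\big(0,s(n-jp)\big)$.
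\end{enumerate}
\end{theorem}

Writing $E=\bigoplus_iE_i$, we obtain
\begin{equation}\label{eq:dim}
\dim\hfred(S^3_{p/q}(K))=\dim E+q\sum_{s\in\Z}\dim R_s.
\end{equation}
Let $N_i$ be the number of $n\in\{0,\dots,q-1\}$ congruent to $i$ modulo $p$. If $g=1$ and $V_0=0$, then the theorem reduces to
\begin{equation}\label{eq:genus-one}
\hfred(S^3_{p/q}(K),i)\cong R_0^{\oplus N_i},
\end{equation}
with no shift in degree.

\subsection{Nearly fibered knots}
For a nearly fibered knot $J$, the group $\hfk(J,1)$ lies in a single Maslov grading $M(J)$. Writing $W^\pm=\Wh^\pm(T_{2,3},2)$, we read its values from \cite[Table~1]{bs}:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c}
M(J)&3&2&1&0&-1\\ \hline
\rule{0pt}{2.8ex}J&\mirror{W^+}&5_2,\ \mirror{15n_{43522}},\ \mirror{W^-}&P(-3,3,2n+1)&\mirror{5_2},\ 15n_{43522},\ W^-&W^+
\end{array}
\end{equation}

\begin{lemma}\label{lem:nf}
Let $J$ be nearly fibered. The support of $S^3_{p/q}(J)$ is the image of $\{0,\dots,q-1\}$ in $\Z/p\Z$. Furthermore:
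\begin{enumerate}
\item If $J\neq\mirror{5_2}$, then $V_0(J)=0$, and $\hfred(S^3_{p/q}(J),i)$ has dimension $2N_i$ and lies in degree $M(J)-2$.
\item If $J=\mirror{5_2}$, then $V_0(J)=1$, and $\hfred(S^3_{p/q}(J))$ has dimension $2q-\min(p,q)$ and lies in even degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Propositions~2.10 and 2.14]{bs}, $V_0(J)$ is as stated, and $R_0(\mirror{5_2})$ is one-dimensional and lies in degree $0$. The first part now follows from \eqref{eq:genus-one}. In the second, Theorem~\ref{thm:formula} gives $\dim E_i=\max(N_i-1,0)$, and these sum to $q-\min(p,q)$.
\end{proof}

\subsection{Reversing orientation}
Passing from $Y$ to $-Y$ negates the correction terms and moves reduced Floer homology from degree $\mu$ to degree $-\mu-1$; see \cite{os-absolute}. The effect on labels is as follows.

\begin{lemma}\label{lem:affine}
A homeomorphism $S^3_{p/q}(K)\cong-S^3_{p/q}(J)$ acts on $\spc$ structures by a map $\phi(i)=ui+w$ with $u^2\equiv-1\pmod p$. If $q=1$ then $2w\equiv0\pmod p$. If $\phi$ takes an interval of length $\ell$ onto an interval, where $0<\ell<p$, then $\ell=1$ or $\ell=p-1$.
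\end{lemma}

\begin{proof}
The labeling is affine, and adding $1$ to a label is the action of a generator of $H_1$ whose self-linking depends only on $p/q$. Reversing orientation negates the nondegenerate linking form, so $u^2\equiv-1$. When $q=1$, conjugation is $i\mapsto-i$, and it commutes with $\phi$, so $2w\equiv0$.

Suppose that $2\leq\ell\leq p-2$. For an interval $I$ of length $\ell$, the set $(I+x)\setminus I$ has exactly one element if and only if $x\equiv\pm1$. If $\phi(I)$ is an interval, then $(\phi(I)+u)\setminus\phi(I)=\phi((I+1)\setminus I)$ has one element, so $u\equiv\pm1$. Hence $p\leq2$, whereas $p\geq\ell+2\geq4$.
\end{proof}

\section{Orientation-preserving homeomorphisms}\label{sec:preserving}

We begin with a criterion for a knot to have genus one. It will be used again in \S\ref{sec:reversing}.

\begin{proposition}\label{prop:genus}
Suppose that $V_0(K)=0$ and $q\geq2$. If $\hfred(S^3_{p/q}(K))$ is nonzero, lies in a single degree, and is supported in at most $q$ $\spc$ structures, then $K$ has genus one.
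\end{proposition}

\begin{proof}
The knot is nontrivial, so suppose that it has genus $g\geq2$. Then $R_{\pm(g-1)}\neq0$. The integers $n_0=q(g-1)$ and $n_1=qg-1$ both satisfy $s(n)=g-1$, so the hypothesis on degrees gives $e(n_0)=e(n_1)$. Each term of the sum in Theorem~\ref{thm:formula}(3) is nondecreasing in $n$, so the two sums agree term by term. For $j=1$ this says that
\[ \max\big(0,\,g-1-\lceil p/q\rceil\big)=\max\big(0,\,g-1-\lfloor p/q\rfloor\big). \]
As $p/q$ is not an integer, we must have $\lfloor p/q\rfloor\geq g-1$, and so
\begin{equation}\label{eq:p-large}
p>q(g-1)\geq 2g-2.
\end{equation}

In particular $p>q$, so the two sets $\pm q(g-1)+\{0,\dots,q-1\}$ reduce to intervals of length $q$ in $\Z/p\Z$. Both lie in the support, so they coincide. No nonzero translation preserves a proper nonempty interval, so $p$ divides $2q(g-1)$. It therefore divides $2g-2$, contradicting \eqref{eq:p-large}.
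\end{proof}

\begin{lemma}\label{lem:same}
Let $J\neq\mirror{5_2}$ be nearly fibered, and suppose that $S^3_{p/q}(K)\cong S^3_{p/q}(J)$. Then $V_0(K)=0$. If $K$ has genus one, then $K=J$.
\end{lemma}

\begin{proof}
The two surgeries have the same sum of correction terms, so Theorem~\ref{thm:formula}(1) gives $V_0(K)=0$. If $g(K)=1$, then \eqref{eq:genus-one} and Lemma~\ref{lem:nf} show that $\hfk(K,1)$ is two-dimensional and lies in Maslov grading $M(J)$. So $K$ and $J$ are in the same column of \eqref{eq:table}, and neither is $\mirror{5_2}$.

Ito \cite[Corollary~1.3(iv)]{ito} proved that if two knots have the same $r$-surgery for some $r\neq0$, and their Conway polynomials have the same $z^4$-coefficient, then they have the same finite type invariant $v_3$. This applies to any two knots of genus one. Up to sign, $4v_3$ takes the values $3$, $7$, $1$ on $5_2$, $15n_{43522}$, $W^-$ respectively \cite[\S7]{bs}. It also takes distinct values on the knots $P(-3,3,2n+1)$ \cite[\S5]{bs-zero}. Hence $K=J$.
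\end{proof}

\begin{proposition}\label{prop:oriented}
Every non-integer slope is characterizing for every nearly fibered knot $J$.
\end{proposition}

\begin{proof}
After mirroring we may take the slope to be $p/q>0$, with $q\geq2$. The case $J=\mirror{5_2}$ is part of Theorem~\ref{thm:bs}. Otherwise, let $S^3_{p/q}(K)\cong S^3_{p/q}(J)$. Lemmas~\ref{lem:nf} and \ref{lem:same} verify the hypotheses of Proposition~\ref{prop:genus}. So $g(K)=1$, and then $K=J$ by Lemma~\ref{lem:same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integers}(1)]
By Lemma~\ref{lem:same} we have $V_0(K)=0$ and $g=g(K)\geq2$. Then \eqref{eq:dim} gives $\sum_s\dim R_s=2$, so $R_{g-1}$ and $R_{1-g}$ are each one-dimensional. By \eqref{eq:top} and \cite{ni}, $K$ is fibered.

The support of $S^3_r(J)$ is $\{0\}$, where the correction term is $(r-1)/4$. By \eqref{eq:dp}, the only $\spc$ structure on $S^3_r(K)$ with this correction term is $0$. Since $g-1$ lies in the support of $S^3_r(K)$, we conclude that $r$ divides $g-1$.
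\end{proof}

\section{Orientation-reversing homeomorphisms}\label{sec:reversing}

In this section $J$ is nearly fibered and
\[ S^3_{p/q}(K)\cong-S^3_{p/q}(J). \]
The symbols $V_s$, $R_s$ and $E$ refer to $K$ unless another knot is indicated, and $\phi(i)=ui+w$ is the map of Lemma~\ref{lem:affine}.

\begin{lemma}\label{lem:mirror}
If $J=\mirror{5_2}$, then $p\geq q$ and $E=0$. Moreover $R_0$ is one-dimensional and lies in odd degree, and $R_s=0$ for $s\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nf}, $\hfred(S^3_{p/q}(K))$ lies in odd degrees, so $E=0$. Then \eqref{eq:dim} reads $q\sum_s\dim R_s=2q-\min(p,q)$. This forces $p\geq q$ and $\sum_s\dim R_s=1$, and the rest follows from $R_s\cong R_{-s}$.
\end{proof}

\begin{lemma}\label{lem:E}
Suppose that $J\neq\mirror{5_2}$ and $q\geq2$. Then $E=0$, and if $p<q$ then $V_0=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dim} and Lemma~\ref{lem:nf}, $\dim E$ is a multiple of $q$ and is at most $2q$.

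If $p<q$, then every residue class modulo $p$ meets $\{0,\dots,q-1\}$, so
\[ \dim E=(q-p)V_0+2q\sum_{s\geq1}V_s. \]
Thus $q$ divides $V_0$. If $V_0\neq0$, then $V_0\geq2$ and $V_1\geq1$, which gives $\dim E>2q$. So $V_0=0$ and $E=0$.

Now let $p>q$ and suppose that $E\neq0$. Let $\nu\geq1$ be the least index with $V_\nu=0$. Then $v(n)>0$ for exactly $q(2\nu-1)$ consecutive integers $n$, and $E_i\neq0$ precisely when two of them are congruent to $i$. Hence $\ell=q(2\nu-1)-p$ is positive, and $E_i\neq0$ for $\min(\ell,p)$ values of $i$. The support has only $q$ elements, and $q\nmid p$, so $0<\ell<q$.

Each of these $\ell$ residue classes contains exactly two of the integers in question. The larger one is among the last $q$, where $v(n)=V_{\nu-1}=1$. So each nonzero $E_i$ is one-dimensional, and $\dim E=\ell$ is not a multiple of $q$. This is a contradiction.
\end{proof}

\subsection{Non-integer slopes}

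\begin{proposition}\label{prop:noninteger}
If $q\geq2$, then $p=1$ and $J\neq\mirror{5_2}$, and $K$ is nearly fibered with $M(K)=3-M(J)$.
\end{proposition}

\begin{proof}
Suppose first that $p>q$. We have $E=0$ by the two lemmas, so the support of $S^3_{p/q}(K)$ is a union of intervals of length $q$. It is carried by $\phi$ onto $\{0,\dots,q-1\}$, so it is a single interval, and Lemma~\ref{lem:affine} gives $q=p-1$. By \eqref{eq:special} and Theorem~\ref{thm:formula}(1),
\[ d(S^3_{p/q}(J),p-1)\leq-\tfrac q4\leq-\tfrac12. \]
So $S^3_{p/q}(K)$ has a correction term which is at least $\frac12$. But $S^3_{p/q}(U)\cong-S^3_p(U)$, so all correction terms of $S^3_{p/q}(K)$ are at most $\frac14$. This is a contradiction.

Therefore $p<q$. The lemmas now give $J\neq\mirror{5_2}$ and $V_0=0$. The group $\hfred(S^3_{p/q}(K))$ has dimension $2q$ and lies in degree $1-M(J)$, and its support has at most $p<q$ elements. By Proposition~\ref{prop:genus}, $K$ has genus one. By \eqref{eq:genus-one}, it is nearly fibered with $M(K)=3-M(J)$.

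It remains to exclude $p\geq2$. Let $\ell$ be the remainder of $q$ modulo $p$, so that $0<\ell<p$. For both knots the reduced Floer homology in the $\spc$ structure $i$ has dimension $2N_i$, and $N_i$ is maximal exactly on $\{0,\dots,\ell-1\}$. So $\phi$ preserves this interval, and $\ell\in\{1,p-1\}$. It follows that $\phi$ has a fixed point and that $S^3_{p/q}(U)\cong\pm S^3_p(U)$.

Since $V_0(K)=V_0(J)=0$, we have $d_{p/q}(i)=-d_{p/q}(\phi(i))$ for all $i$. Summing over $i$ and using \eqref{eq:special} gives $p=2$. The correction term at the fixed point must then vanish, but both correction terms are $\pm\frac14$.
\end{proof}

\subsection{Integer slopes}
The next result contains Theorem~\ref{thm:integers}(2).

\begin{proposition}\label{prop:integer}
Suppose that $q=1$. If $J\neq\mirror{5_2}$, then $p\in\{1,2,5\}$. If $J=\mirror{5_2}$, then $p=5$ and $K=4_1$.
\end{proposition}

\begin{proof}
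For $0\leq i<p$ put $|i|=\min(i,p-i)$. Comparing correction terms gives
\begin{equation}\label{eq:compare}
2V_{|i|}=d_p(i)+d_p(\phi(i))-2V_{|\phi(i)|}(J).
\end{equation}
If $J=\mirror{5_2}$, then both supports equal $\{0\}$ by Lemma~\ref{lem:mirror}, so $w=0$.

Suppose that $w\neq0$. Then $J\neq\mirror{5_2}$, the integer $p$ is even, $w=p/2$, and $u$ is odd. Thus $\phi$ exchanges $0$ and $p/2$, and \eqref{eq:compare} gives $V_0=V_{p/2}=(p-2)/8$. By monotonicity, every $V_{|i|}$ has this value. Summing \eqref{eq:compare} over $i$ yields
\[ \frac{p(p-2)}{4}=\frac{(p-1)(p-2)}{6}, \]
so $p=2$.

Now suppose that $w=0$, and put $\epsilon=V_0(J)\in\{0,1\}$. Taking $i=0$ gives
\begin{equation}\label{eq:V0}
V_0=\frac{p-1}{4}-\epsilon.
\end{equation}
So either $p=1$ and $J\neq\mirror{5_2}$, or $p\geq5$. In the latter case we may assume that $2\leq u<p/2$, since \eqref{eq:compare} is unchanged when $u$ is negated. For $0<i<p$, with $j$ the remainder of $ui$ modulo $p$, we have
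\begin{equation}\label{eq:Vi}
2V_{|i|}=\frac{p-1}{2}-\frac{i(p-i)+j(p-j)}{p}.
\end{equation}
Taking $i=1$ shows that $p-1+u(p-u)=2cp$, where $c=V_0-V_1+\epsilon\leq2$. The left side is positive, so there are two cases.
\begin{itemize}
\item If $c=1$, then $(u-1)(p-u-1)=2$, and so $p=5$.
\item If $c=2$, then $(u-3)(p-u-3)=10$, and so $(p,u)$ is $(13,5)$ or $(17,4)$. By \eqref{eq:Vi}, the first gives $(V_4,V_5)=(0,1)$ and the second gives $(V_3,V_4)=(1,2)$. Both violate monotonicity.
\end{itemize}
Hence $p=5$.

Finally, if $J=\mirror{5_2}$, then \eqref{eq:V0} gives $V_0=0$, so $R_{g(K)-1}\neq0$. By Lemma~\ref{lem:mirror}, $K$ has genus one and $\hfk(K,1)$ is one-dimensional and in odd grading. So $K$ is fibered \cite{ghiggini} and is not a trefoil. Thus $K=4_1$.
\end{proof}

\section{The Ohtsuki series}\label{sec:quantum}

For $J=5_2$, Proposition~\ref{prop:noninteger} and \eqref{eq:table} leave only $1/m$-surgeries on the knots $P(-3,3,2n+1)$. These have the required Floer homology for every $m$, so we need a different invariant. Denote these pretzel knots by $P_n$, replacing $n$ with $-1-n$ if necessary so that $P_0=6_1$ and $P_{-1}=\mirror{6_1}$.

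\begin{proposition}\label{prop:ohtsuki}
If $m\geq1$ and $S^3_{1/m}(P_n)\cong-S^3_{1/m}(5_2)$, then $(m,n)$ is $(1,-1)$ or $(2,0)$.
\end{proposition}

\subsection{Habiro's formula}
We recall the following from \cite{habiro}. Every knot $K$ determines Laurent polynomials $C_k\in\Z[t^{\pm1}]$, with $C_0=1$, such that its normalized $N$-colored Jones polynomial is
\[ \sum_{k\geq0}C_k\,\sigma_k(t^N),\qquad\text{where}\quad \sigma_k(x)=\prod_{j=1}^k(x+x^{-1}-t^j-t^{-j}). \]
In these conventions the left-handed trefoil has $C_1=-t^2$.

Write $[2j+1]=t^j+t^{j-1}+\dots+t^{-j}$. Pairing with the $(-m)$th power of Habiro's twist element is the $\Z[t^{\pm1}]$-linear map
\[ \cL_m(x^j+x^{j-1}+\dots+x^{-j})=t^{-mj(j+1)}[2j+1]. \]
The Ohtsuki series of $S^3_{1/m}(K)$ is the expansion at $t=e^h$ of
\begin{equation}\label{eq:habiro}
\sum_{k\geq0}C_k\,\cL_m(\sigma_k)=1+\lambda_1h+\lambda_2h^2+\lambda_3h^3+\cdots,
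\end{equation}
where $\cL_m(\sigma_k)=O(h^k)$. It is an invariant of the oriented manifold, and reversing orientation replaces $h$ by $-h$. Direct expansion gives, modulo $h^4$,
\begin{align*}
\cL_m(\sigma_1)&=[3](t^{-2m}-1)\equiv-6mh+6m^2h^2-(4m^3+2m)h^3,\\
\cL_m(\sigma_2)&=[5]\big(t^{-6m}-1-\cL_m(\sigma_1)\big)\equiv60m^2h^2-(160m^3-10m)h^3,\\
\cL_m(\sigma_3)&\equiv-840m^3h^3.
\end{align*}

Suppose that $K$ has Alexander polynomial $1+a(x-2+x^{-1})$. The Melvin--Morton--Rozansky theorem \cite{bng} identifies $\sum_kC_k(1)(x-2+x^{-1})^k$ with the inverse of this polynomial, so $C_k(1)=(-a)^k$. Write
\[ C_1=-a+bh+ch^2+O(h^3),\qquad C_2=a^2+fh+O(h^2). \]
Substituting into \eqref{eq:habiro}, we find
\begin{equation}\label{eq:lambdas}
\begin{aligned}
\lambda_2&=-6bm+(60a^2-6a)m^2,\\
\lambda_3&=(2a+10a^2-6c)m+(6b+60f)m^2+(4a-160a^2+840a^3)m^3.
\end{aligned}
\end{equation}

\subsection{Computations}
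The formulas for twist knots in \cite{habiro,masbaum} give
\begin{align*}
C_1(5_2)&=-t^2(1+t^2),& C_2(5_2)&=t^5(1+t^2+t^3+t^6),\\
C_1(6_1)&=1+t^2,& C_2(6_1)&=1+t^2+t^3+t^6,
\end{align*}
and mirroring inverts $t$.

\begin{lemma}\label{lem:pretzel}
We have $C_1(P_n)=t^{2n}(1+t^2)$ and
\[ C_2(P_n)=\frac{t^2}{1+t^2}\,(t^{2n}-t^{6n})+(1+t^2+t^3+t^6)\,t^{6n}. \]
\end{lemma}

\begin{proof}
Consecutive knots $P_n$ differ by a full twist on the two antiparallel strands of the third band. Color the knot by the $N$-dimensional representation $V$. The twist acts on the $(2j+1)$-dimensional summand of $V\otimes V^*$ by $t^{\pm j(j+1)}$, with one sign for all $j$. Cutting the band produces a two-component unlink, so the trivial summand contributes $1$ to the normalized invariant. The $N$-colored Jones polynomial of $P_n$ therefore has the form
\[ 1+\sum_{j=1}^{N-1}c_{N,j}\,t^{\pm nj(j+1)}, \]
with $c_{N,j}\in\Q(t)$ independent of $n$.

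Taking $N=2$ shows that $C_1(P_n)=t^{\pm2n}C_1(P_0)$, and the value at $n=-1$ shows that the sign is positive. Taking $N=3$ then shows that $C_2(P_n)$ is a fixed linear combination of $t^{2n}$ and $t^{6n}$. Such a combination is determined by its values at $n=0$ and $n=-1$, where the stated formula is correct.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ohtsuki}]
The constants $(a,b,c,f)$ are $(2,-6,-10,31)$ for $5_2$. By Lemma~\ref{lem:pretzel} they are $(-2,\ 4n+2,\ 4n^2+4n+2,\ 22n+11)$ for $P_n$. Then \eqref{eq:lambdas} gives the following values for the $1/m$-surgeries:
\[ \begin{array}{c|c|c}
&\lambda_2&\lambda_3\\ \hline
\rule{0pt}{2.6ex}5_2&36m+228m^2&104m+1824m^2+6088m^3\\
P_n&-12(2n+1)m+252m^2&24(1-n-n^2)m+672(2n+1)m^2-7368m^3
\end{array} \]
The two values of $\lambda_2$ must be equal, so $n=m-2$. The two values of $\lambda_3$ must add up to zero. When $n=m-2$, their sum is
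\[ 40m^3-120m^2+80m=40m(m-1)(m-2). \]
Hence $m=1$ or $m=2$.
\end{proof}

Both solutions are realized \cite[Remark~1.3]{bs}, which gives a check on the calculation.

\section{The exceptional homeomorphisms}\label{sec:exceptions}

The two identities below are known; we include proofs to fix orientations.

\begin{lemma}\label{lem:exceptions}
We have $S^3_{1/2}(6_1)\cong-S^3_{1/2}(5_2)$ and $S^3_5(4_1)\cong-S^3_5(\mirror{5_2})$.
\end{lemma}

\begin{proof}
Let $B(x,y,z)$ denote surgery on the Borromean rings. This is symmetric in its arguments, and $-B(x,y,z)\cong B(-x,-y,-z)$. The $r$-surgeries on $4_1$, $\mirror{5_2}$ and $6_1$ are $B(1,-1,r)$, $B(1,\frac12,r)$ and $B(1,-\frac12,r)$ respectively. Thus $S^3_{1/2}(6_1)$ and $-S^3_{1/2}(5_2)\cong S^3_{-1/2}(\mirror{5_2})$ are both $B(1,\frac12,-\frac12)$.

Let $\alpha$ and $\beta$ be the standard right-handed Dehn twists on a once-punctured torus. The element $\delta=(\alpha\beta)^3=(\alpha^2\beta)^2$ is central, and $\delta^2$ is the boundary twist. For integers $x,y,z$, the manifold $B(x,y,1/z)$ has an open book with monodromy $\alpha^x\beta^y\delta^{-2z}$. Now $\alpha^5\beta$ is conjugate to $\alpha^2\beta\alpha^3=\delta\beta^{-1}\alpha$. So $S^3_5(4_1)\cong B(5,1,-1)$ and $S^3_5(\mirror{5_2})\cong B(5,1,\frac12)$ have open books with monodromies
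\[ \delta^3\beta^{-1}\alpha\qquad\text{and}\qquad\delta^{-3}\beta^{-1}\alpha. \]
Conjugation by $\alpha\beta\alpha$ exchanges $\alpha$ and $\beta$, and so takes the inverse of the first monodromy to the second.
\end{proof}

\begin{lemma}\label{lem:pi1}
Let $J$ be nearly fibered, and suppose that $r\notin\Z$ or $J=5_2$. If $S^3_r(K)$ and $S^3_r(J)$ have isomorphic fundamental groups, then $S^3_r(K)\cong\pm S^3_r(J)$.
\end{lemma}

\begin{proof}
The manifold $S^3_r(J)$ is irreducible, by \cite{gordon-luecke} if $r\notin\Z$ and by \cite{hatcher-thurston} if $J=5_2$. It is not a lens space, since either $r=0$ or its reduced Floer homology is nonzero. By geometrization, a closed, orientable, irreducible 3-manifold other than a lens space is determined among closed orientable 3-manifolds by its fundamental group \cite[\S2.1]{afw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The first assertion is Proposition~\ref{prop:oriented}. For the second, we may mirror to make the slope positive. By Lemma~\ref{lem:pi1} the two surgeries are homeomorphic. The numerator of the slope is at least $2$, so Proposition~\ref{prop:noninteger} says that the homeomorphism preserves orientation. The first assertion now applies.
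\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unoriented}]
The three exceptions occur, by Lemma~\ref{lem:exceptions} and the identity $S^3_0(\mirror{5_2})\cong-S^3_0(5_2)$. Conversely, suppose that the groups are isomorphic and that $K\neq5_2$. Lemma~\ref{lem:pi1} and Theorem~\ref{thm:bs} give $S^3_r(K)\cong-S^3_r(5_2)$.

If $r=0$, then $S^3_0(\mirror K)\cong S^3_0(5_2)$, so $K=\mirror{5_2}$ by Theorem~\ref{thm:bs}.

If $r<0$, then $S^3_{-r}(\mirror K)\cong-S^3_{-r}(\mirror{5_2})$. Proposition~\ref{prop:noninteger} shows that $r$ is an integer, and Proposition~\ref{prop:integer} gives $(r,K)=(-5,4_1)$.

If $r>0$, then $r$ is not an integer. By Proposition~\ref{prop:noninteger}, $r=1/m$ for some $m\geq2$, and $K$ is nearly fibered with $M(K)=1$. So $K=P_n$ for some $n$ by \eqref{eq:table}, and Proposition~\ref{prop:ohtsuki} gives $(r,K)=(\frac12,6_1)$.
\end{proof}

\section{Realizing integer surgeries on $5_2$}\label{sec:realization}

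\begin{proof}[Proof of Theorem~\ref{thm:realization}]
The listed pairs occur, by \cite[Theorem~1.4]{bs} and Lemma~\ref{lem:exceptions}. For the converse we mirror everything and suppose that
\[ S^3_r(K)\cong Y=S^3_p(\mirror{5_2}). \]
Comparing first homology shows that $r=\pm p/q$ for some $q$. By Lemma~\ref{lem:nf} and Theorem~\ref{thm:formula}(1), $\hfred(Y)$ is one-dimensional and lies in even degree, in a $\spc$ structure with correction term $\frac{p-1}4-2$.

If $r<0$, then $S^3_{p/q}(\mirror K)\cong-Y$ has reduced Floer homology in odd degree. So $E=0$ for this surgery, and \eqref{eq:dim} forces $q=1$. Proposition~\ref{prop:integer} then gives $p=5$ and $K=4_1$. If $r=p$, then $K=\mirror{5_2}$ by Theorem~\ref{thm:bs}.

This leaves $r=p/q$ with $q\geq2$. Here \eqref{eq:dim} says that every $R_s$ vanishes and that $\dim E=1$. The knot $K$ has genus $g\geq1$, and \eqref{eq:top} gives $V_{g-1}=\dim\hfk(K,g)=1$. So $v(n)>0$ exactly for the $q(2g-1)$ integers
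\[ -q(g-1)\leq n\leq qg-1. \]
By Theorem~\ref{thm:formula}(2), $E=0$ if $q(2g-1)\leq p$, and otherwise $\dim E\geq q(2g-1)-p$. Therefore
\begin{equation}\label{eq:p-value}
p=q(2g-1)-1.
\end{equation}

Suppose that $g\geq2$. Then $p>q$, and the support is the single class $i=qg-1<p$. This class contains the two endpoints of the above range, where $v(n)=1$, and no other point of it. Its correction term is thus $d_{p/q}(i)-2$. We have $2i+1-p-q=0$ and $p\equiv i\equiv q-1\pmod q$, so \eqref{eq:recursion} and \eqref{eq:special} give
\[ d_{p/q}(i)=-\frac14+\frac{q-1}{4}=\frac{q-2}{4}. \]
This must equal $\frac{p-1}4$. Hence $p=q-1$, which contradicts \eqref{eq:p-value}.

So $g=1$ and $p=q-1$. The knot $K$ is fibered \cite{ghiggini} with $V_0=1$, so $K=T_{2,3}$. The Casson--Walker invariant satisfies
\[ \lambda(S^3_{p/q}(K))-\lambda(S^3_{p/q}(U))=\frac qp\cdot\frac{\Delta_K''(1)}{2} \]
by \cite{walker}, and $S^3_{p/q}(U)\cong S^3_p(U)$ because $q\equiv1\pmod p$. The factor $\Delta''(1)/2$ is $1$ for $T_{2,3}$ and $2$ for $\mirror{5_2}$. It follows that $q=2$ and $p=1$.
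\end{proof}

\end{document}
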